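\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newenvironment{Rem}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title{The extended Landau--Gonek formula beyond the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aryan's extension of the Landau--Gonek formula evaluates a sum over pairs of zeros at height $T$, twisted by $x^\rho$, against a kernel of length $Y$. It requires $xY<T$, and it is supported on integers with at most two distinct prime factors. We prove an unconditional asymptotic formula, on average over $x$ and of Bombieri--Vinogradov type, for all $x\le T^{1-\epsilon}$ and $Y\le T^{1/2-\epsilon}$. It contains a new main term, which is essentially a sieve weight and which agrees with the twisted pair correlation conjecture. We deduce that, as soon as $xY$ exceeds $T$ by a power, the sum is as large as its old main term at some integers with arbitrarily many prime factors. We also widen the range of the formula for individual $x$, and show that for the Fej\'er kernel its exponent is optimal.
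\end{abstract}
\maketitle

\section{\bf Introduction.}

The Riemann zeta function $\zeta(s)=\sum n^{-s}$, continued from $\re(s)>1$, has its non-trivial zeros $\rho$ in the strip $0<\re(\rho)<1$. We count them with multiplicity and assume nothing about their real parts. These zeros recognise prime powers. Landau's formula \cite{La}, in the uniform version due to Gonek \cite{Go}, states that for integers $x\ge2$
\[
\sum_{0<\operatorname{Im}(\rho)\le T}x^\rho=-\frac T{2\pi}\Lambda(x)+O(x\log 2xT\log\log 3x).
\]
This is informative for $x$ almost as large as $T$.

Aryan \cite{Ar} weighted each zero in this sum by a smooth count of its neighbours. Let $T$ be large, let $L=\log T$, and put
\[
\omega(s)=\frac1{\sqrt\pi\Delta}e^{(s-1/2-iT)^2/\Delta^2},\qquad \Delta=\frac T\lambda,\qquad \frac L2\le\lambda\le2L .
\]
Aryan takes $\lambda=L$. Let $3\le Y\le T$. By a \emph{kernel of length $Y$} we mean an even continuous real function $w$ which, for some $1\le u_0\le\infty$, vanishes on $[u_0,\infty)$, is $C^3$ on $[0,u_0)$, and satisfies there
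\begin{equation}\label{kernel}
w^{(j)}(u)\ll L\min(1,\,Ye^{-u},\,Y^4e^{-2u})\qquad(0\le j\le3).
\end{equation}
The sum to be studied is
\[
S(x)=\sum_\rho\omega(\rho)x^\rho\sum_{\rho'}W(\rho'-\rho),\qquad W(z)=\int_{\mathbb R}w(u)e^{uz}\,du .
\]
The two kernels of \cite{Ar} are the Gaussian $w(u)=e^{-u^2/4M^2}$, for which $W(z)=2\sqrt\pi Me^{M^2z^2}$ and $Y=e^{M^2}$, and the Fej\'er kernel
\begin{equation}\label{fejer}
w(u)=\max(\log Y-|u|,0),\qquad W(z)=\Big(\frac{Y^{z/2}-Y^{-z/2}}z\Big)^2 .
\end{equation}
Set $\Lambda(x)=0$ when $x$ is not an integer, and define the \emph{diagonal term} $\cD(x)$ by
\begin{align*}
2\pi\cD(x)={}&\sum_{lm=x}\Lambda(l)\Lambda(m)w(\log l)-\mathcal L\Lambda(x)\big(w(0)+w(\log x)\big)\\
&+\sum_{l}\frac{\Lambda(l)\Lambda(xl)}l\big(w(\log l)+w(\log xl)\big),
\end{align*}
where $\mathcal L=\int\omega(\frac12+it)\log|t/2\pi|\,dt\sim L$. It vanishes at integers with three or more distinct prime factors.

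Let $x>1$ be rational with numerator $r$. Theorems 1.1 and 1.3 of \cite{Ar} evaluate $S(x)$ for the Gaussian when $r<T^{1-\epsilon}$ and $M=\alpha\sqrt L$ with $\alpha<\epsilon/2$, and for the Fej\'er kernel when $rY<T/L^5$. The main term is $\cD(x)$, once some misprints in the normalisation and in the list of cases are corrected. (In the first of these theorems the cut-off $\omega$ is attached to $\rho'$, which changes the sum by $O(xYL^5/T)$.)

The case $x=1$ is Montgomery's pair correlation sum \cite{Mo}. It is treated unconditionally in \cite{RS,Ar,BGST}, and its application to simple zeros has been made unconditional as well \cite{AF}. For prime powers $x$, Fazzari and Gerspach \cite{FG1} formulated a twisted pair correlation conjecture covering kernels of every length. They proved it on the Riemann hypothesis for $xY<T/L^{10}$, and in part of the range $xY>T$ under a uniform Hardy--Littlewood conjecture as well. Recently \cite{FG2} they obtained unconditional twisted correlations of every order. For $S(x)$ their support condition reads $rY\le T^{1-\epsilon}$. So for integer twists and compactly supported $w$, these results stop at $xY=T$ unless a conjecture on prime pairs is assumed. This is the point where the pairs of primes $l$, $xl+h$ with $h\ne0$ begin to contribute.

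We first give the formula for individual $x$ in a wider range.

\begin{theorem}\label{T1}
Let $w$ be a kernel of length $Y$, and let $x>1$ be rational with numerator $r\le T/L^3$. Then
\[
S(x)=\cD(x)+O\Big(\frac{xYL^3}{T^2}+\frac{L^5}T\sup_{y\ge T/(2rL^2)}(r+xy)|w(\log y)|\Big).
\]
In particular the error is $O\big((r+xY)L^6/T\big)$.
\end{theorem}

For the Gaussian this gives a power saving when $\alpha<\sqrt\epsilon$, in place of $\alpha<\epsilon/2$. For the Fej\'er kernel, the length is now limited by the size of $x$ and not by its numerator.

Our main result goes past $xY=T$. For an integer $x\ge1$ put
\begin{gather*}
\Pi_x(z)=\prod_{p\mid x}(1-p^{-z}),\qquad \Omega(z)=\int_{\mathbb R}\omega(\tfrac12+it)\Big|\frac t{2\pi}\Big|^{-z}dt,\\
\mathfrak A_x(z)=\prod_{p\mid x}\Big(1+\frac{1-p^{-z}}{p-1}\Big)\prod_{p\nmid x}\Big(1-\frac{(1-p^{-z})^2}{(p-1)^2}\Big),
\end{gather*}
and define the \emph{off-diagonal term}
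\begin{equation}\label{Hdef}
\cH(x)=\frac1{4\pi^2i}\int_{(1/2)}W(z)\zeta(1+z)\zeta(1-z)\,\Pi_x(z)\,\mathfrak A_x(z)\,x^z\,\Omega(z)\,dz .
\end{equation}

\begin{theorem}\label{T2}
Fix $\epsilon,A>0$. Let $w$ be a kernel of length $Y$ supported in $[-\log Y,\log Y]$. If $2\le X\le T^{1-\epsilon}$, $D\ge1$ and $DY\le T^{1/2-\epsilon}$, then
\[
\sum_{d\le D}\ \max_{X'\le X}\Bigg|\sum_{\substack{1<x\le X'\\ d\mid x}}\big(S(x)-\cD(x)-\cH(x)\big)\Bigg|\ll\frac X{L^A}.
\]
\end{theorem}

Here $x$ runs over essentially the whole Landau--Gonek range, and $xY$ can be as large as $T^{3/2-2\epsilon}$.

\begin{Rem}
The term $\cH(x)$ is the one suggested by the Hardy--Littlewood conjecture for $l$, $xl+h$. For $x=1$ its Euler product is that of Bogomolny and Keating \cite{BK}. Our estimate of the error term adapts the large sieve method of Conrey, Ghosh and Gonek \cite{CGG} and of Bui and Heath-Brown \cite{BH}. The closest result of that kind is due to Benli, Elma and Ng \cite{BEN}. They evaluate $\sum\zeta(\rho+z)$, for $z\ll1/L$, twisted by Dirichlet polynomials of length below $T^{1/2}$, which corresponds to summing over all scales of $x$ at once. Theorem \ref{T2} isolates each scale, and this is what locates the point where the formula changes.
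\end{Rem}

\subsection{\bf The Fej\'er kernel}
In the rest of the introduction $w$ is given by \eqref{fejer}. Then $\cD(x)\ll L^3$, and this order is attained at large primes when $Y$ is a power of $T$. Write $\log_+y=\max(\log y,0)$. We will see in Lemma \ref{L7} that $\cH(x)$ is close to $-P(x)/12\pi$, where $P$ is the sieve weight
\[
P(x)=\sum_{g\mid x}\mu(g)\log_+^3\frac{xY}{gT}.
\]
For prime $x$, the conjecture of \cite{FG1} predicts in the same way that $S(x)-\cD(x)$ is about $-\log_+^3(xY/T)/12\pi$. We test this with $\Lambda(x)$ replaced by its usual model $\Lambda_R(x)=\sum_{d\mid x}\mu(d)\log_+(R/d)$. Such models were used beyond the diagonal, for $x=1$, in \cite{GGOS}.

\begin{corollary}\label{C1}
Fix $0<\alpha<\frac12$, $1-\alpha<\theta<1$ and $0<\beta<\frac12-\alpha$. Let $Y=T^\alpha$, $X=T^\theta$, $R=T^\beta$ and $H=XY/T$. Then
\[
\sum_{1<x\le X}\Lambda_R(x)\big(S(x)-\cD(x)\big)=-\frac X{12\pi}\Big(\log^3H-\log_+^3\frac HR\Big)+O(XL^2\log^4L).
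\]
\end{corollary}

When $R\ge H$, this is exactly the value conjectured for the sum weighted by $\Lambda(x)$. The next corollary shows that $S(x)$ stops singling out products of two prime powers immediately beyond Aryan's range.

\begin{corollary}\label{C2}
Fix $0<\alpha<\frac12$, $\epsilon>0$ and $n\ge3$, and let $Y=T^\alpha$. For every large $T$ there is an integer $x\le T^{1-\alpha+\epsilon}$ with at least $n$ distinct prime factors such that
\[
|S(x)|\gg L^3 .
\]
\end{corollary}

A different argument shows that the exponent in Theorem \ref{T1} is optimal for long kernels too.

\begin{theorem}\label{T3}
There is an absolute constant $c>0$ with the following property. Given $0<\alpha<1$ and $\epsilon>0$, there are arbitrarily large $T$ for which
\[
|S(x)-\cD(x)|\ge c
\]
for some $\lambda\in[L/2,2L]$, some $Y\in[T^{\alpha-\epsilon},T^{\alpha+\epsilon}]$ and some integer $1<x\le T^{1+\epsilon}/Y$.
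\end{theorem}

\begin{Rem}
One expects that $S(x)=\cD(x)+\cH(x)+o(L^3)$ for every integer $1<x\le T^{1-\epsilon}$ and every $Y\le T^{1-\epsilon}$. We do not prove this. For a single $x$ it is a question about prime pairs. The average over $x$ with $Y>T^{1/2}$ would need primes in progressions to moduli beyond the reach of our large sieve argument.
\end{Rem}

\section{\bf Lemmas and the proofs of the main formulas}

We write $\cE=e^{-cL^2}$, where $c>0$ may change from line to line, and we call a quantity \emph{negligible} if it is $O(\cE)$. The letter $\eta$ denotes a small positive constant, $\tau$ is the divisor function, and a star restricts a sum to primitive characters. We use the prime number theorem, the Siegel--Walfisz theorem, the P\'olya--Vinogradov inequality and the large sieve in their standard forms \cite{Da}.

Put
\[
\kappa_0(s)=\frac12\frac{\Gamma'}\Gamma\Big(\frac s2\Big)+\frac12\frac{\Gamma'}\Gamma\Big(\frac{1-s}2\Big)-\log\pi,\qquad \kappa_1(s)=\kappa_0(s)+\frac1{s(1-s)} .
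\]
The function $\kappa_1$ is holomorphic for $-2<\re(s)<3$. If $\Phi$ is holomorphic and $O((1+|s|)^{-2})$ in $-\frac14\le\re(s)\le\frac54$, the explicit formula states that
\begin{equation}\label{EF}
\begin{split}
\sum_\rho\Phi(\rho)={}&\Phi(0)+\Phi(1)+\frac1{2\pi i}\int_{(1/2)}\Phi(s)\kappa_0(s)\,ds\\
&-\sum_m\frac{\Lambda(m)}{2\pi i}\int_{(1/2)}\Phi(s)(m^{-s}+m^{s-1})\,ds .
\end{split}
\end{equation}
As in \cite{Ar}, we apply it once for each zero. Let
\[
I_\kappa(y)=\frac1{2\pi i}\int_{(1/2)}\omega(s)\kappa(s)y^s\,ds,\qquad k(v)=e^{-iTv-\Delta^2v^2/4}.
\]
For $\kappa=1$ we have $2\pi I_1(y)=y^{1/2}k(-\log y)$. Stirling's formula gives $2\pi I_{\kappa_j}(1)=\mathcal L+O(T^{-2})$ for $j=0,1$.

\begin{lemma}\label{L1}
Let $\kappa=1$ or $\kappa=\kappa_1$. For $y>0$,
\[
\sum_\rho\omega(\rho)\kappa(\rho)y^\rho=I_{\kappa\kappa_0}(y)-\sum_m\Lambda(m)\Big(I_\kappa\Big(\frac ym\Big)+\frac{I_\kappa(ym)}m\Big)+O((1+y)\cE).
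\]
If $|\log y|\ge L^2/T$, then $I_{\kappa\kappa_0}(y)\ll y^{1/2}\cE$ and $I_\kappa(y)\ll\min(y^{3/2},y^{-1/2})\cE$.
\end{lemma}

\begin{proof}
The identity is \eqref{EF}. For the bounds, integrate on $\re(s)=\sigma_0$, where $\sigma_0=\frac12$ in the first case and $\sigma_0\in\{-\frac12,\frac32\}$ in the second. Write $t=\operatorname{Im}(s)$. Replace the segment $|t-T|\le T/2$ by the other three sides of a rectangle of width $T/8$, lying on the side where $|y^s|$ decreases. On the far side
\[
\omega(s)y^s\ll y^{\sigma_0}e^{\lambda^2/64-L^2/8}\le y^{\sigma_0}e^{-L^2/16}.
\]
On the rest of the contour $|t-T|\ge T/2$ and $\omega(s)y^s\ll y^{\sigma_0}e^{-(t-T)^2/2\Delta^2}$. The functions $\kappa_j$ are $O(\log(|s|+2))$ on the contours where they occur.
\end{proof}

\begin{lemma}\label{L2}
For $s=\sigma+it$ with $0<\sigma<1$ and $|t|\ge1$,
\[
\sum_{\rho'}W(\rho'-s)=w(0)\kappa_1(s)-\sum_l\Lambda(l)w(\log l)(l^{-s}+l^{s-1})+O(YL^2t^{-2}).
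\]
\end{lemma}

\begin{proof}
By \eqref{kernel} and two integrations by parts, $W(z)\ll_T|z|^{-2}$ for $|\re(z)|\le\frac32$, and $W(z)\ll YL^2|z|^{-2}$ for $|\re(z)|\le1$. So \eqref{EF} applies to $\Phi(s')=W(s'-s)$, and $\Phi(0)+\Phi(1)$ goes into the error term. Fourier inversion gives
\[
\frac1{2\pi i}\int_{(1/2)}W(s'-s)e^{\pm us'}ds'=w(u)e^{\pm us},
\]
which produces the sum over $l$. We combine the same identity with
\[
\kappa_0(s')-\kappa_0(s)=\int_0^\infty\frac{e^{-su}+e^{(s-1)u}-e^{-s'u}-e^{(s'-1)u}}{1-e^{-2u}}\,du
\]
and find that the integral against $\kappa_0$ in \eqref{EF} equals
\[
w(0)\kappa_0(s)+\int_0^\infty w_1(u)\big(e^{-su}+e^{(s-1)u}\big)du,\qquad w_1(u)=\frac{w(0)-w(u)}{1-e^{-2u}} .
\]
Here $w_1$ is continuous, $w_1,w_1'\ll L$, and $w_1'$ has total variation $O(L^2)$. After two integrations by parts, the last integral is $w_1(0)\big(\frac1s+\frac1{1-s}\big)+O(L^2t^{-2})=O(L^2t^{-2})$. Finally $\kappa_0(s)=\kappa_1(s)+O(t^{-2})$.
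\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $s=\rho$ in Lemma \ref{L2}, multiply by $\omega(\rho)x^\rho$ and sum over $\rho$. Since $\sum|\omega(\rho)|\ll L$, the error term contributes $O(xYL^3/T^2)$. Then apply Lemma \ref{L1} with $y=x$, $x/l$ and $xl$.

For every integer $n\ge1$, each of the numbers $\log(xn)$ and $\log(x/n)$ either vanishes or has absolute value at least $1/(2r)\ge L^2/T$. The terms of the second kind are negligible in total, by Lemma \ref{L1} and \eqref{kernel}. This deals with all arguments except $xl/m$ and $xm/l$. Interchanging $l$ and $m$ in the latter, we obtain
\begin{equation}\label{offd}
\begin{split}
2\pi\big(S(x)-\cD(x)\big)={}&\sum_{m\ne xl}\frac{\Lambda(l)\Lambda(m)}l\big(w(\log l)+w(\log m)\big)\Big(\frac{xl}m\Big)^{1/2}k\Big(\log\frac m{xl}\Big)\\
&+O(xYL^3/T^2).
\end{split}
\end{equation}

The pairs with $|\log(m/xl)|\ge L^2/T$ are again negligible. For the others we have $m>l$, since $\log x\ge L^2/T$. We also have $l>y_0:=T/(2rL^2)$, since $|\log(m/xl)|\ge1/(2rl)$. We count these pairs by the spacing of fractions, as is done for irrational twists in \cite{FG2}.

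Let $y=2^jy_0$ with $j\ge0$. A pair of prime powers $l<m$ with $y<l\le2y$ is determined by $m/l$. Indeed, either this fraction is reduced, or it is a power of a prime $p$ and $l$ is the only power of $p$ in $(y,2y]$. The fractions are $1/(4y^2)$ apart and lie in an interval of length $O(xL^2/T)$. So their number is
\[
\ll1+xy^2L^2/T\ll y(r+xy)L^2/T,
\]
and they contribute
\[
\ll\frac{L^2\log^2(yT)}T(r+xy)\sup_{u\ge\log y}|w(u)| .
\]
The $O(L)$ values $y\le T^{10}$ give the second error term of the theorem. By \eqref{kernel} the larger values give $O(T^{-5})$, and the supremum in the theorem is $O(L(r+xY))$.
\end{proof}

From now on $x$ is an integer and $w$ is supported in $[-\log Y,\log Y]$. Suppose that $1<x\le T/L^3$ and $Y\le T/L^3$. The terms of \eqref{offd} with $w(\log m)\ne0$ have $|\log(m/xl)|\ge1/(2Y)$, so they are negligible. For each $l$ only $O(xlL^2/T)$ values of $m$ matter, and for them $(xl/m)^{1/2}=1+O(L^2/T)$. Hence
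\begin{equation}\label{off2}
2\pi\big(S(x)-\cD(x)\big)=\sum_{l\le Y}\frac{\Lambda(l)w(\log l)}l\sum_{m\ne xl}\Lambda(m)k\Big(\log\frac m{xl}\Big)+O\Big(\frac{xYL^6}{T^2}\Big).
\end{equation}

The next four lemmas lead to Theorem \ref{T2}. We may assume that $\epsilon<1/10$. Let
\[
f(v)=T\omega(\tfrac12+iTv)=\frac\lambda{\sqrt\pi}e^{-\lambda^2(v-1)^2},\qquad\text{so that}\qquad k(y)=\int f(v)e^{-iTvy}dv .
\]
Let $f_0$ be $f$ multiplied by a fixed smooth function which is supported in $[\frac12,\frac32]$ and equals $1$ on $[\frac34,\frac54]$. Put $F(v)=vf_0(v)$ and $\tilde f(z)=\int f_0(v)v^{-z}dv$. Then
\begin{equation}\label{mellin}
F(v)=\frac1{2\pi i}\int_{(\sigma)}\tilde f(z)v^zdz,\qquad \tilde f(z)\ll_j(1+|z|/L)^{-j}
\end{equation}
in any fixed vertical strip. Also $\Omega(z)=(2\pi/T)^z\tilde f(z)+O(\cE)$ for $0\le\re(z)\le\frac12$. Define
\[
G(y)=\frac1{2\pi i}\int_{(1/2)}\zeta(1-z)\Big(\frac{2\pi y}T\Big)^z\tilde f(z)\,dz,\qquad G_q(y)=\frac q{\varphi(q)}\sum_{g\mid q}\mu(g)G(y/g).
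\]

\begin{lemma}\label{L3}
Let $y>0$, and let $\chi$ be primitive modulo $r\ge1$, with Gauss sum $\mathfrak g(\chi)$. Then
\begin{equation}\label{poisson}
\sum_{h\in\mathbb Z}\bar\chi(h)k(h/y)=\frac r{\mathfrak g(\chi)}\sum_{n\ge1}\frac{\chi(n)}nF\Big(\frac{2\pi ny}{rT}\Big)+O((r+y)\cE).
\end{equation}
Moreover $G(y)=\sum_{h\ne0}k(h/y)+O((1+y)\cE)$. For $q\le T$, both $G_q(y)$ and $yG_q'(y)$ are $O(\tau(q)L^3)$, and $G_q(y)$ is negligible when $y\le T/L^2$.
\end{lemma}

\begin{proof}
Insert $\bar\chi(h)=\mathfrak g(\chi)^{-1}\sum_{a\bmod r}\chi(a)e^{2\pi iah/r}$ and apply Poisson summation in $h$. The left side of \eqref{poisson} becomes
\[
\frac{2\pi y}{T\mathfrak g(\chi)}\sum_{n\in\mathbb Z}\chi(n)f\Big(\frac{2\pi ny}{rT}\Big),
\]
and we replace $f$ by $f_0$. Next, moving the integral that defines $G$ to $\re(z)=-1$ gives
\[
G(y)=\sum_{n\ge1}\frac1nF\Big(\frac{2\pi ny}T\Big)-\tilde f(0).
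\]
Since $\tilde f(0)=1+O(\cE)$, the case $r=1$ of \eqref{poisson} gives the stated formula for $G$. It shows that $G(y)$ is negligible for $y\le T/L^2$. The bounds follow from the last display, since $F,F'\ll L^2$ and $F$ is supported in $[\frac12,\frac32]$.
\end{proof}

In the next two lemmas $A>0$ is arbitrary, and
\[
Q=T^{1/2-\epsilon},\qquad \frac T{2L^2}\le N\le T^{3/2-2\epsilon}.
\]

\begin{lemma}\label{L4}
Let $1\le g\le T$, and for $\chi$ modulo $r$ put
\[
B_g(\chi)=\max_{N'\le N}\Big|\sum_{m\le N'}\sum_{n\ge1}\frac{\Lambda(m)\chi(mn)}nF\Big(\frac{2\pi mn}{grT}\Big)\Big| .
\]
Then, uniformly in $g$,
\[
\sum_{1<r\le Q}r^{-1/2}\sumstar_{\chi\bmod r}B_g(\chi)\ll NL^{-A}.
\]
\end{lemma}

\begin{proof}
We divide the sum into ranges $R<r\le2R$ with $R\le Q$.

\emph{Small conductors.} The function $F$ has total variation $O(L)$, and only $n\le T^3$ occur. Partial summation in $m$ gives $B_g(\chi)\ll L^2\max_{y\le N}|\psi(y,\chi)|$. For any fixed $C$, the ranges with $R\le L^C$ are therefore covered by the Siegel--Walfisz theorem. Vaughan's mean value theorem \cite[Chapter 28]{Da} states that
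\[
\sum_{r\le2R}\ \sumstar_{\chi\bmod r}\max_{y\le N}|\psi(y,\chi)|\ll(N+N^{5/6}R+N^{1/2}R^2)L^4 .
\]
So a range with $L^C<R\le N^{1/4}$ contributes $O\big(L^6(NL^{-C/2}+N^{23/24})\big)$, which suffices for large $C$.

\emph{Large conductors.} Let $R>N^{1/4}$, and restrict $m$ to $M<m\le2M$ with $M\le N$. Then $J/30\le n\le J$, where $J=gRT/M$, and we may assume that $J\ge1$. Separate $m$ and $n$ by \eqref{mellin} with $z=i\xi$. It is enough to prove that
\begin{equation}\label{goal}
R^{-1/2}\sum_{R<r\le2R}\ \sumstar_{\chi\bmod r}|C(\chi)|\max_{N'\le\min(N,2M)}\Big|\sum_{M<m\le N'}\Lambda(m)\chi(m)m^{i\xi}\Big|\ll(1+|\xi|)NT^{-\epsilon/3},
\end{equation}
where $C(\chi)=\sum_{J/30\le n\le J}\chi(n)n^{-1+i\xi}$.

Let $U=NT^{-1+\epsilon}$, so that $1\le U\le T^{1/2-\epsilon}$. Vaughan's identity is
\[
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1).
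\]
In the third term we split the argument of $\mu_{\le U}*\Lambda_{\le U}$ at $U$. Apart from $\Lambda_{\le U}$, which contributes $O(U)$ to the sum over $m$, we get sums over $m=ab$ of two types.
\begin{itemize}
\item[(I)] Here $a\le U$, and $b$ has coefficient $1$ or $\log b$.
\item[(II)] Here both $a$ and $b$ are at most $\max(U^2,N/U)=T^{1-\epsilon}$.
\end{itemize}
All coefficients are $O(T^\eta)$. We omit factors $T^{O(\eta)}$ in the rest of the proof.

By the P\'olya--Vinogradov inequality and partial summation, a sum of type I is $\ll(1+|\xi|)UR^{1/2}$. Cauchy's inequality and the large sieve give $\sum_r\sum^*_\chi|C(\chi)|\ll R^2J^{-1/2}+R$. Since $J\ge RT/N$, the sums of type I and the term $\Lambda_{\le U}$ contribute to \eqref{goal}
\[
\ll(1+|\xi|)\,U\big(R^{3/2}(N/T)^{1/2}+R\big)\ll(1+|\xi|)\,UT^{1-5\epsilon/2}=(1+|\xi|)NT^{-3\epsilon/2}.
\]

In a sum of type II, restrict $a$ and $b$ to dyadic ranges of sizes $M_1$ and $M_2$. Then $M_1M_2\asymp M$, and by symmetry we may take $M_1\le M_2\le T^{1-\epsilon}$. Remove the condition $M<ab\le N'$ by Perron's formula, at a logarithmic cost. Multiply the sum over $a$ by $C(\chi)$. The product has length $O(M_1J)$, and the squares of the absolute values of its coefficients sum to $\ll M_1/J$. By Cauchy's inequality and the large sieve, the contribution to \eqref{goal} is
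\[
\ll\Big(\frac M{RJ}\Big)^{1/2}\big(R+\sqrt{M_1J}\big)\big(R+\sqrt{M_2}\big)
\ll\frac{MR}{\sqrt T}+M^{3/4}R^{1/2}+M\sqrt{\frac{M_2}T}+\frac M{\sqrt R}.
\]
We used $J\ge RT/M$ and $M_1\ll M^{1/2}$. As $N^{1/4}<R\le T^{1/2-\epsilon}$ and $N\gg T/L^2$, each of the four terms is $O(NLT^{-\epsilon/2})$. This proves \eqref{goal} when $\eta$ is small.
\end{proof}

\begin{lemma}\label{L5}
With $H_0=2NL^2/T$, we have
\[
\sum_{H_0\le q\le Q}\max_{N'\le N}\Bigg|\sum_{\substack{n\le N'\\ q\mid n}}\ \sum_{m\ne n}\Lambda(m)k\Big(\log\frac mn\Big)-\frac1q\int_0^{N'}G_q(y)\,dy\Bigg|\ll NL^{-A}.
\]
\end{lemma}

\begin{proof}
Put $h=m-n$. We first replace the double sum by
\[
\Sigma=\sum_{m\le N'}\Lambda(m)\sum_{\substack{h\ne0\\ h\equiv m\ (q)}}k(h/m).
\]
In both sums only the terms with $h\ll mL^2/T$ matter. For these, $k(\log(m/n))=k(h/m)+O(L^4/T)$, because $k'\ll T$. There are $O(NH_0/q)$ such terms, so the error is $O(N^2L^7/(qT^2))$. Changing the condition $n\le N'$ to $m\le N'$ affects only $O(1)$ values of $n$, as $q\ge H_0$, and costs $O(H_0L)$.

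We have $\sum_{h\ne0}|k(h/m)|\ll H_0$, and the sum of $\Lambda(m)$ over $m\le N$ with $(m,q)>1$ is $O(L^2)$. Up to an error $O(H_0L^2)$, we may therefore detect the congruence by characters modulo $q$, and replace each character at $m$ by the primitive character inducing it. Removing the coprimality condition on $h$ by M\"obius inversion, we get
\[
\Sigma=\frac1{\varphi(q)}\sum_{rg\mid q}\mu(g)\sumstar_{\chi\bmod r}\bar\chi(g)\sum_{m\le N'}\Lambda(m)\chi(m)\sum_{h\ne0}\bar\chi(h)k\Big(\frac{gh}m\Big)+O(H_0L^2).
\]
Summed over $q$, the errors so far are $\ll QH_0L^2+N^2L^8/T^2\ll NT^{-1/2}$.

By Lemma \ref{L3}, the terms with $r=1$ give $q^{-1}\sum_{m\le N'}\Lambda(m)G_q(m)$, up to a negligible error. By the prime number theorem this is the stated main term plus $O(\tau(q)q^{-1}Ne^{-c\sqrt L})$. To the terms with $r>1$ we apply \eqref{poisson} with $y=m/g$. The sum of $1/\varphi(q)$ over the multiples $q\le Q$ of $rg$ is $O(L^2/rg)$, and $|\mathfrak g(\chi)|=\sqrt r$. So their total is
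\[
\ll L^2\sum_{g\le Q}\frac1g\sum_{1<r\le Q}r^{-1/2}\sumstar_{\chi\bmod r}B_g(\chi)+\cE ,
\]
and Lemma \ref{L4} finishes the proof.
\end{proof}

\begin{lemma}\label{L6}
Under the hypotheses of Theorem \ref{T2},
\[
\sum_{d\le D}\max_{X'\le X}\Bigg|2\pi\sum_{\substack{x\le X'\\ d\mid x}}\cH(x)-\frac1d\int_0^{X'}\!\!\int_{\mathbb R}w(u)G_d(ye^u)\,du\,dy\Bigg|\ll XT^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\re(z)=\frac12$, and put
\[
a_p=\frac{1-p^{-z}}{1-1/p},\qquad b_p=1+\frac{p^{1-z}-1}{(p-1)^2},\qquad a(d)=\prod_{p\mid d}a_p .
\]
Comparing Euler factors, we see that
\[
Z_x(z):=\zeta(1+z)\Pi_x(z)\mathfrak A_x(z)=\prod_{p\mid x}a_p\prod_{p\nmid x}b_p .
\]
Hence $Z_{dn}(z)=a(d)\sum_{g\mid n}c(g)$, where $c$ is supported on squarefree $g$ coprime to $d$, and there
\[
c(g)=\prod_{p\mid g}(a_p-b_p)\prod_{p\nmid dg}b_p\ll g^{-1/2+\eta}.
\]
A direct calculation gives $b_p+(a_p-b_p)/p=1$, so $\sum_gc(g)/g=1$. It follows that
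\[
\sum_{\substack{x\le y\\ d\mid x}}Z_x(z)=\frac{a(d)}dy+O\big(T^{2\eta}(y/d)^{1/2}\big)\qquad(0<y\le X),
\]
and by partial summation
\[
\sum_{\substack{x\le X'\\ d\mid x}}Z_x(z)x^z=\frac{a(d)}d\int_0^{X'}y^zdy+O\big(|z|T^{2\eta}Xd^{-1/2}\big).
\]

Since $W(z)\zeta(1-z)\ll YL^2|z|^{-3/2}$, replacing $\Omega(z)$ by $(2\pi/T)^z\tilde f(z)$ in \eqref{Hdef} causes a negligible error. Now insert the last display. Its main term gives the double integral in the lemma, because
\[
G_d(y)=\frac1{2\pi i}\int_{(1/2)}a(d)\zeta(1-z)\Big(\frac{2\pi y}T\Big)^z\tilde f(z)\,dz .
\]
The support of $w$ gives $W(z)\ll LY^{1/2}$. So by \eqref{mellin} the error terms add up to $O\big(T^{3\eta}X(DY/T)^{1/2}\big)$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We sum \eqref{off2} over $x$ and $d$. Its error term contributes $O(XT^{-1/2})$. We may include $x=1$ in the double sum of \eqref{off2} and in the sum of $\cH$, since the former is then negligible and $\cH(1)\ll L^2T^{-\epsilon}$.

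Restrict $l$ to $Y_0/2<l\le Y_0$ with $Y_0\le Y$, and put $N=XY_0$, $q=dl$, $n=xl$ and $N'=X'l$. If $N<T/(2L^2)$, then both the sum and the integral in Lemma \ref{L5} are negligible. Otherwise that lemma applies, since $H_0\le Y_0/2<q\le Q$. Each $q$ carries a total weight
\[
\ll\frac L{Y_0}\sum_{l\mid q}\Lambda(l)\ll\frac{L^2}{Y_0}.
\]
So, with a total error $O(XL^{3-A})$, we may replace $2\pi\sum_{x}(S(x)-\cD(x))$ by
\[
\frac1d\int_0^{X'}\sum_{l\le Y}\frac{\Lambda(l)w(\log l)}lG_{dl}(yl)\,dy .
\]

Since $y\le T^{1-\epsilon}$, the terms with $l\le T^{\epsilon/2}$ are negligible by Lemma \ref{L3}, and so is $G_d(y)$. The remaining proper prime powers contribute $O(\tau(d)T^{-\epsilon/5})$ to the integrand. Let $l$ be prime. Then $G_{dl}=G_d$ if $l\mid d$, and otherwise
\[
G_{dl}(yl)=\frac l{l-1}\big(G_d(yl)-G_d(y)\big)=G_d(yl)+O(\tau(d)L^3/l).
\]
By the prime number theorem and Lemma \ref{L3}, the integrand is therefore
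\[
\int_{\mathbb R}w(u)G_d(ye^u)\,du+O\big(\tau(d)e^{-c\sqrt L}\big).
\]
As $A$ is arbitrary, the theorem follows from Lemma \ref{L6}.
\end{proof}

For the rest of the paper $w$ is the Fej\'er kernel.

\begin{lemma}\label{L7}
Let $T^{1/2}\le X\le T$, and put $E(x)=\cH(x)+P(x)/12\pi$. Then
\[
\sum_{x\le X}|P(x)|\ll XL^2,\qquad\sum_{x\le X}P(x)^2\ll XL^5,\qquad\sum_{x\le X}|E(x)|^2\ll XL^3\log^8L .
\]
\end{lemma}

\begin{proof}
Move the integral \eqref{Hdef} to $\re(z)=1/L$. There $|1-p^{-z}|\le\min(2,|z|\log p)$. Since $x/\varphi(x)$ and $\sum_{p\mid x}(\log p)/p$ are both $O(\log L)$, we have $\mathfrak A_x(z)=1+O(\min(1,|z|)\log^3L)$. Also $T^z\Omega(z)=1+O(\min(1,|z|))$. Hence
\[
\zeta(1+z)\zeta(1-z)\mathfrak A_x(z)T^z\Omega(z)=-z^{-2}+O\big((|z|^{-1}+|z|^{1/2})\log^3L\big).
\]
We have $W(z)=(Y^z-2+Y^{-z})/z^2$ and $\frac1{2\pi i}\int_{(1/L)}y^zz^{-4}dz=\frac16\log_+^3y$. As $x\le T$, only $Y^z$ contributes to the main term, which is $-P(x)/12\pi$. Thus
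\[
P(x)\ll\int_{(1/L)}\frac{|\Pi_x(z)|}{|z|^4}|dz|,\qquad E(x)\ll\log^3L\int_{(1/L)}\big(|z|^{-3}+|z|^{-3/2}\big)|\Pi_x(z)|\,|dz| .
\]

A multiplicative function $\phi\ge0$ that is bounded on prime powers satisfies
\[
\sum_{x\le X}\phi(x)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{\phi(p)}p\Big);
\]
see \cite[Theorem 01]{HT}. Put $m(z)=L\min(1,|z|)$. Splitting the primes at $\log p=1/|z|$, we obtain
\[
\sum_{x\le X}|\Pi_x(z)|^j\ll\frac XL\,m(z)^{2j}\qquad(j=1,2).
\]
The integrals of $|z|^{-4}m(z)^2$ and of $(|z|^{-3}+|z|^{-3/2})m(z)^2$ are $O(L^3)$ and $O(L^2\log L)$ respectively. The lemma follows from Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Graham \cite{Gr} proved that
\[
\sum_{x\le v}\Lambda_R(x)\Lambda_y(x)=v\log\min(R,y)+O(v)\qquad(1\le R,y\le v).
\]
In particular $\sum_{x\le X}\Lambda_R(x)^2\ll XL$. By Theorem \ref{T2} with $D=R$, Lemma \ref{L7} and Cauchy's inequality, the sum in the corollary is
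\[
-\frac1{12\pi}\sum_{x\le X}\Lambda_R(x)P(x)+O(XL^2\log^4L).
\]
For $x\le X$ we have
\[
P(x)=6\int_1^H\Lambda_y(x)\log_+\frac{xY}{yT}\,\frac{dy}y .
\]
The integrand vanishes unless $x>yT/Y\ge\max(R,y)$. So Graham's formula and partial summation give
\[
\sum_{x\le X}\Lambda_R(x)P(x)=6X\int_1^H\log\min(R,y)\log\frac Hy\,\frac{dy}y+O(XL^2).
\]
The main term here equals $X(\log^3H-\log_+^3(H/R))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Fix $0<\delta\le\epsilon$ with $(n+2)^2\delta<\min(\alpha,\frac12-\alpha)$, and let $X=T^{1-\alpha+\delta}$. Let $b(x)$ be the number of tuples of primes $(p_1,\dots,p_n)$ with
\[
p_1\cdots p_n\mid x,\qquad T^{j\delta}<p_j\le T^{(j+1)\delta}.
\]
Then $b(x)\ll1$ for $x\le X$. If $b(x)\ne0$, then $x$ has at least $n$ distinct prime factors and $\cD(x)=0$.

The product $b(x)P(x)$ is a sum of terms $\mu(g)\log_+^3(xY/gT)$ over divisors $d=gp_1\cdots p_n$ of $x$ with $g\le T^\delta$. Each $d$ arises at most once, and $d\le T^{(n+2)^2\delta}$. By Theorem \ref{T2}, partial summation and Lemma \ref{L7},
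\[
\sum_{x\le X}b(x)P(x)S(x)=-\frac1{12\pi}\sum_{x\le X}b(x)P(x)^2+O(XL^4\log^4L).
\]
There are $\gg X/L$ integers $x=p_1\cdots p_np$ in $(X/2,X]$ with $p$ prime. Their only divisor below $T^\delta$ is $1$, so for them $P(x)=\log^3(xY/T)\gg L^3$. Hence the left side has absolute value $\gg XL^5$. Since $\sum_{x\le X}b(x)|P(x)|\ll XL^2$, some $x$ with $b(x)\ne0$ has $|S(x)|\gg L^3$.
\end{proof}

The last proof rests on a simple observation. The numbers $\log(m/xl)$ in \eqref{off2} avoid a small interval around $0$, but have their expected density on a slightly longer one. This forces their Fourier transform to be large at some intermediate frequency $T$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\eta$ be small in terms of $\alpha$ and $\epsilon$, and let $N\to\infty$. Put $\lambda=\log N$, $Y=N^\alpha$ and $U_0=N^{1-\eta}$. Let $a$ and $b$ run over the integers with
\[
N^\eta<a\le2N^\eta,\qquad U_0/Y<b\le2U_0/Y .
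\]
For each $a$, $b$, each $l\le Y$ and each $m\le8N$ with $m\ne abl$, place the mass
\[
\frac YN\cdot\frac{\Lambda(l)\Lambda(m)\log(Y/l)}l
\]
at the point $\log(m/abl)$. This defines a positive measure $\nu$ which does not depend on $T$. It has no mass in $|v|<1/(8N)$. Counting the integers $m$ trivially for $y\le1$, and using the total mass for $y>1$, we find that $\nu([-y,y])\ll N\lambda^2y$ for all $y>0$. Hence
\[
I(T):=\int\cos(Tv)e^{-T^2v^2/4\lambda^2}d\nu(v)\ll\frac{N\lambda^3}T\qquad(T>0).
\]
For $N^{1-2\eta}\le T\le N^{1+\eta}$, formula \eqref{off2} gives
\[
I(T)=\frac{2\pi Y}N\re\sum_{a,b}\big(S(ab)-\cD(ab)\big)+o(1).
\]
There are $(1+o(1))N/Y$ pairs $(a,b)$, so it is enough to find $T$ in this range with $|I(T)|\gg1$.

Let $K(t)=\big(\sin(t/2)/(t/2)\big)^2$, so that $\int_{\mathbb R}K(t/U)e^{itv}dt=2\pi U(1-U|v|)_+$. The function $f$ depends only on $\lambda$, and so
\[
J(U):=\int_0^\infty K(T/U)I(T)\,dT=\pi U\iint f(y)(1-U|yv|)_+\,dy\,d\nu(v).
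\]
For $U=16N$ only $|y|<\frac12$ contributes, so $J(16N)=o(1)$. We claim that
\begin{equation}\label{claim}
J(U_0)\gg N,
\end{equation}
with an absolute constant. Granting this, we have
\[
\int_0^\infty\big(K(T/U_0)-K(T/16N)\big)I(T)\,dT\gg N .
\]
The bracket is $O(\min(T^2/U_0^2,1,N^2/T^2))$. So the ranges $T<N^{1-2\eta}$ and $T>N^{1+\eta}$ contribute $o(N)$, and the bracket has $L^1$ norm $O(N)$. Therefore $|I(T)|\gg1$ somewhere in the remaining range.

To prove \eqref{claim}, restrict to $Y/4<l\le Y/2$ and $N/8<m\le4N$, and set
\[
V(U)=U\sum_{a,b,l,m}\frac{\Lambda(l)\Lambda(m)}{ablm}\Big(1-U\Big|\log\frac m{abl}\Big|\Big)_+ .
\]
In the terms with $m=abl$ the number $m$ is a proper prime power, so they contribute $o(1)$ to $V(2U_0)$. By positivity, $J(U_0)\gg N(V(2U_0)-o(1))$. The prime number theorem gives $V(\lambda^3)\to\log^32$. It remains to show that $V(2U_0)-V(\lambda^3)=o(1)$.

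For this we factor out a short Dirichlet polynomial, a device familiar from \cite{MR}. We have
\[
V(2U_0)-V(\lambda^3)=\frac1{2\pi}\int_{\mathbb R}\Big(K\Big(\frac t{2U_0}\Big)-K\Big(\frac t{\lambda^3}\Big)\Big)D_1(t)D_2(t)\overline{D_3(t)}\,dt,
\]
where $D_1=\sum a^{-1-it}$, $D_2=\sum\Lambda(l)(bl)^{-1-it}$ and $D_3=\sum\Lambda(m)m^{-1-it}$. All three are $O(1)$, and the bracket is $O(\min(|t|/\lambda^3,1,U_0^2/t^2))$. So $|t|>N^2$ contributes $o(1)$. For $|t|\le N^2$, the estimates of Kusmin--Landau and van der Corput \cite[Chapter 8]{IK} give $D_1(t)\ll_\eta|t|^{-1}+N^{-\delta}$ for some $\delta=\delta(\eta)>0$. The product of the bracket and $D_1$ is then $O_\eta(\lambda^{-3}\min(1,U_0^2/t^2))$. Finally, the mean value theorem for Dirichlet polynomials gives
\[
\int_{-y}^y\big(|D_2(t)|^2+|D_3(t)|^2\big)dt\ll(1+y/U_0)\lambda^2 .
\]
So $|t|\le N^2$ contributes $O_\eta(1/\lambda)$. This proves \eqref{claim} and the theorem.
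\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem{Ar} F. Aryan, \emph{On an extension of the Landau--Gonek formula}, arXiv:1902.05473.

\bibitem{BGST} S. A. C. Baluyot, D. A. Goldston, A. I. Suriajaya and C. L. Turnage-Butterbaugh, \emph{An unconditional Montgomery theorem for pair correlation of zeros of the Riemann zeta function}, arXiv:2306.04799.

\bibitem{BEN} K. Benli, E. Elma and N. Ng, \emph{A discrete mean value of the Riemann zeta function}, arXiv:2311.13554.

\bibitem{BK} E. B. Bogomolny and J. P. Keating, \emph{Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation}, Phys. Rev. Lett. 77 (1996), 1472--1475.

\bibitem{BH} H. M. Bui and D. R. Heath-Brown, \emph{On simple zeros of the Riemann zeta-function}, Bull. London Math. Soc. 45 (2013), 953--961.

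\bibitem{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Simple zeros of the Riemann zeta-function}, Proc. London Math. Soc. 76 (1998), 497--522.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{FG1} A. Fazzari and M. Gerspach, \emph{The third moment of the logarithm of zeta and a twisted pair correlation conjecture}, arXiv:2412.20099.

\bibitem{FG2} A. Fazzari and M. Gerspach, \emph{Twisted correlations of zeta zeros}, arXiv:2612.29060.

\bibitem{GGOS} D. A. Goldston, S. M. Gonek, A. E. \"Ozl\"uk and C. Snyder, \emph{On the pair correlation of zeros of the Riemann zeta-function}, Proc. London Math. Soc. 80 (2000), 31--49.

\bibitem{Go} S. M. Gonek, \emph{An explicit formula of Landau and its applications to the theory of the zeta-function}, Contemp. Math. 143 (1993), 395--413.

\bibitem{Gr} S. W. Graham, \emph{An asymptotic estimate related to Selberg's sieve}, J. Number Theory 10 (1978), 83--94.

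\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{La} E. Landau, \emph{\"Uber die Nullstellen der Zetafunktion}, Math. Ann. 71 (1912), 548--564.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.

\bibitem{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24 (1973), 181--193.

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. 81 (1996), 269--322.

\end{thebibliography}
\end{document}
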